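\documentclass[fontsize=12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\br}{\boldsymbol{\rho}}

\begin{document}

\title{Periodic branches in delayed self-regulation are classified by an interval map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\'opez-Nieto showed that the periodic orbits of $\dot x(t)=rf(x(t),x(t-1))$, $\partial_2f\neq0$, fill planar annuli as $r$ varies, and that each annulus carries an integrable predator-prey system. We classify these annuli and determine where they end, for every $f\in C^1$. The answers are given by the iterates of the map $h$ whose graph is the nullcline of $f$. Two periodic orbits lie on the same annulus if and only if they surround the same fixed points and $2$-cycles of $h$, which gives a sharp bound on the number of annuli. A bounded annulus ends on the outside in a homoclinic loop, a heteroclinic cycle, or a square wave. On the inside, the frequency converges to an explicit rotation number of $h$, which can be irrational. Each annulus belongs to an attracting interval of $h$. We characterize the finite families of attracting intervals that can occur together and, among those with bounded basin, the ones that occur for every $f$ with the given nullcline.
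\end{abstract}

\tableofcontents

\section{Introduction}

The delayed oscillator of Suarez and Schopf \cite{SuSch88},
\begin{align}\label{SS}
\dot x(t)=r\left(x(t)-x(t)^3-\alpha x(t-1)\right),\qquad \alpha>0,
\end{align}
describes the El Ni\~no cycle as the result of a local instability and a delayed negative feedback. For which $\alpha$ does some delay $r$ produce a periodic solution? Hopf bifurcations require $\alpha>1/2$, but we will see that the answer is $\alpha>1/3$. Questions of this kind concern the global structure of the set of periodic solutions of the delay differential equation (DDE) with \emph{monotone delayed feedback}
\begin{align}\label{dde}
\dot x(t)=rf(x(t),x(t-1)),\qquad f\in C^1(\R^2,\R),\quad r\,\partial_2f\neq0.
\end{align}

Mallet-Paret and Sell \cite{MPSe96} proved that each periodic solution of \eqref{dde} traces a Jordan curve $(x(t),x(t-1))$, and that different orbits at the same delay trace disjoint curves. For $f\in C^k$, $k\ge2$, L\'opez-Nieto \cite{Lo25} removed the restriction to equal delays. He showed that each branch of periodic orbits is parametrized by the amplitude and projects diffeomorphically onto a planar annulus, where $x(t)$ and $x(t-1)$ solve a predator-prey system. The union of the annuli is the \emph{cyclicity set}, a notion that comes from rotating waves of parabolic equations \cite{FiRoWo04}. His theorems do not say how many branches there are, whether there is one at all, or how a branch ends. The boundary of the cyclicity set and its possible configurations are the first open problem listed in \cite{Lo25}.

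Partial answers are known when the instantaneous term is linear. For negative feedback, Mallet-Paret and Nussbaum \cite{MPNu86} continued slowly oscillating solutions to large delays, where they approach square waves of period $2+O(1/r)$. For positive feedback and a fixed delay, Vas \cite{Vas17} realized all admissible nesting patterns of large-amplitude periodic orbits.

Here we address these questions for general $f$ by iterating the \emph{nullcline map} $h$, defined by $f(u,h(u))=0$. The starting observation is that $h$ maps the range of any periodic solution into its own interior. Hence every branch belongs to an attracting interval of $h$. We show that this interval determines the branch and the limit of its period at the inner end. Since $\partial_1f$ may change sign, $h$ can be chaotic although the feedback is monotone. This leads to a type of branch end that is absent from the examples in \cite{Lo25}: the delay tends to infinity, while the period tends to a number $p_*>2$ which can be irrational.

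Section \ref{Sec2} contains the statements and two examples. In Section \ref{Sec3} we give an independent proof of the planar reduction of \cite{Lo25}, which covers $f\in C^1$ and allows us to perturb $f$. Section \ref{Sec4} describes degenerating sequences of periodic solutions. Sections \ref{Sec5}--\ref{Sec7} prove the remaining theorems.

\section{Main results}\label{Sec2}

The pairs $(f,r)$ and $(-f,-r)$ define the same DDE, so all nonlinearities below are $C^1$ and satisfy $\partial_2f<0$. Let $\T:=\R/\Z$. A \emph{wave} of $f$ is a triple $(X,T,\rho)$, where $T>0$, $\rho\in[0,1)$, and $X$ has minimal period one and satisfies
\begin{align}\label{wave}
X'(\theta)=Tf(X(\theta),X(\theta-\rho)),\qquad X(0)=\max X.
\end{align}
Its \emph{amplitude} is $X(0)$, its \emph{range} is $X(\T)$, and its \emph{curve} is $\Gamma:=\{(X(\theta),X(\theta-\rho)):\theta\in\T\}$. Up to time shifts, the nonconstant periodic solutions of \eqref{dde} are exactly the functions
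\begin{align}\label{copies}
x(t)=X((\rho+j)t)\quad\text{at the delay }(\rho+j)T,\qquad j\in\Z.
\end{align}
We will see that $0<\rho<1/2$. We represent a wave by the slowly oscillating solution $j=0$, whose delay and minimal period are
\begin{align}
r=\rho T\qquad\text{and}\qquad p=1/\rho>2.
\end{align}

\begin{theorem}[Planar reduction]\label{thm1}
The set $\mathcal A$ of amplitudes is open. Each $a\in\mathcal A$ belongs to exactly one wave $(X^a,T(a),\rho(a))$, which is a $C^1$-function of $a$. The map
\[
G(\theta,a):=\left(X^a(\theta),X^a(\theta-\rho(a))\right)
\]
is a $C^1$-diffeomorphism of $\T\times\mathcal A$ onto an open set $\mathcal C\subset\R^2$. There is a function $g\in C^1(\mathcal C)$ with $\partial_1g>0$ such that the curves $t\mapsto G(t/T(a),a)$ solve
\begin{align}\label{ode}
\dot u=f(u,v),\qquad \dot v=g(u,v).
\end{align}
\end{theorem}

For $f\in C^k$, $k\geq2$, this is due to L\'opez-Nieto \cite[Theorems 2.1--2.3 and 2.5]{Lo25}, with $C^k$ in place of $C^1$. A \emph{branch} is the family of waves whose amplitudes lie in one component $(\underline a,\overline a)$ of $\mathcal A$. Its \emph{cyclicity component} is the annulus $\mathcal O:=G(\T\times(\underline a,\overline a))$. Thus we identify the periodic branches of \cite{Lo25} that differ only by the integer $j$ in \eqref{copies}.

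The zero set of $f$ is the graph of a $C^1$-map $h:D\to\R$ on an open set $D\subset\R$, and $h^n$ denotes its $n$-th iterate. We use the following terms.
\begin{itemize}
\item A \emph{trap} is a compact interval $I\subset D$ with $h(I)\subset\operatorname{int}I$.
\item The \emph{core} of a trap $I$ is $K:=\bigcap_{n\ge0}h^n(I)$. It is a compact interval or a point.
\item The \emph{basin} of a core $K$ is the union of all traps with core $K$. It is an open interval.
\item A \emph{short cycle} is a fixed point or a $2$-cycle of $h$, that is, a set $\{u,v\}$ with $f(u,v)=f(v,u)=0$.
\end{itemize}

\begin{theorem}[Classification of branches]\label{thm2}
The range of every wave is a trap. For two waves, the following are equivalent:
\begin{enumerate}
\item They lie on the same branch.
\item Their ranges have the same core.
\item Their ranges contain the same short cycles.
\end{enumerate}
If $h$ has $N<\infty$ short cycles, then there are at most $N$ branches. This bound is attained for every $N$.
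\end{theorem}

We may therefore speak of the core of a wave or of a branch. We say that $f$ \emph{carries} $K$ if $f$ has a branch with core $K$.

To describe the ends of a branch, we assign a rotation number to its core. A \emph{frame} on $I=[b,a]$, $b<a$, is a pair of continuous functions $\lv,\uv:I\to I$ that agree at $b$ and $a$ and have the following shape. For some $\underline c\in I$, the function $\lv$ is nonincreasing on $[b,\underline c]$, nondecreasing on $[\underline c,a]$, and $\lv(\underline c)=b$. For some $\overline c\in I$, the function $\uv$ is nondecreasing on $[b,\overline c]$, nonincreasing on $[\overline c,a]$, and $\uv(\overline c)=a$.

We glue $\Z\times I$ into a line by mapping $\{k\}\times I$ affinely onto $[k/2,(k+1)/2]$, increasingly for even $k$ and decreasingly for odd $k$. We write $\Pi(k,u):=u$. The \emph{circle map} of the frame is the map $F:\R\to\R$ given by
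\begin{align}\label{defF}
F(k,u):=\begin{cases}
(k,\lv(u)),&k\text{ even},\ u\ge\underline c,\\
(k-1,\lv(u)),&k\text{ even},\ u\le\underline c,\\
(k,\uv(u)),&k\text{ odd},\ u\le\overline c,\\
(k-1,\uv(u)),&k\text{ odd},\ u\ge\overline c.
\end{cases}
\end{align}
It is continuous and nondecreasing, satisfies $F(\xi+1)=F(\xi)+1$, and does not depend on the choice of $\underline c$ and $\overline c$. Hence it has a rotation number $\rho(F):=-\lim F^n(\xi)/n\in[0,1/2]$. Both $F$ and $\rho(F)$ depend continuously on the frame in the uniform topology, where we identify different intervals affinely.

If $h(K)=K=[b,a]$ with $b<a$, then we define $\rho(K)$ as the rotation number of the frame
\begin{align}\label{hull}
\underline h(u):=\max\Big\{\min_{[b,u]}h,\ \min_{[u,a]}h\Big\},\qquad
\overline h(u):=\min\Big\{\max_{[b,u]}h,\ \max_{[u,a]}h\Big\}.
\end{align}
This is the tightest frame around the graph of $h|_K$. For unimodal $h$, its circle map is essentially the outside map of de Carvalho and Hall \cite{dCH04}. Related circle maps are used to compute over-rotation numbers \cite{BhBl19}. If a core is a point $e$, then $|h'(e)|\le1$, and we set $\rho(\{e\}):=\arccos(h'(e))/2\pi$.

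\begin{theorem}[Ends of a branch]\label{thm3}
Consider a branch with amplitudes $(\underline a,\overline a)$, cyclicity component $\mathcal O$, and core $K$.
\begin{enumerate}
\item[(a)] At the inner end,
\begin{align}
\lim_{a\downarrow\underline a}\frac1{p(a)}=\rho(K).
\end{align}
If $K=\{e\}$ and $|h'(e)|<1$, then the branch shrinks to $e$ in a Hopf bifurcation. In all other cases $r(a)p(a)\to\infty$.
\item[(b)] As $a\uparrow\overline a$, exactly one of the following occurs.
\begin{enumerate}
\item[(i)] $\mathcal O$ is unbounded.
\item[(ii)] $\mathcal O$ is bounded, $r(a)\to r_*\in(0,\infty)$, and $p(a)\to\infty$. The outer boundary of $\mathcal O$ is the planar projection of a homoclinic loop, or of a heteroclinic cycle between two equilibria, of \eqref{dde} at the delay $r_*$.
\item[(iii)] $\mathcal O$ is bounded, $r(a)\to\infty$, and $p(a)=2+O(1/r(a))$. The two extreme values of $X^a$ converge to a $2$-cycle of $h$, and $X^a$ spends asymptotically half of its period near each of them.
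\end{enumerate}
\item[(c)] The function $g|_{\mathcal O}$ extends continuously to the inner boundary of $\mathcal O$, and to the whole closure if $\mathcal O$ is bounded. If $K$ is not a point and $\rho(K)$ is irrational, then \eqref{ode} has infinitely many equilibria on the inner boundary.
\end{enumerate}
\end{theorem}

It remains to decide which cores are carried. Let $[f]$ be the convex set of all $\tilde f\in C^1(\R^2,\R)$ with $\partial_2\tilde f<0$ and $\operatorname{sign}\tilde f=\operatorname{sign}f$. All of them have the nullcline map $h$.

\begin{theorem}[Realization]\label{thm4}
Finitely many cores of $h$ are carried simultaneously by some $\tilde f\in[f]$ if and only if any two of them are nested or disjoint.
\end{theorem}

Let $K$ be a core with bounded basin $(\ell,m)$. We call $K$ \emph{split} if one of the following holds.
\begin{enumerate}
\item[(S$_+$)] There are $s=h(s)\in K$ with $h'(s)\ge1$ and $z\in(s,m]$ such that $h>s$ on $(s,z]$, and either $z=m$ or $h<z$ on $[\ell,z]$.
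\item[(S$_-$)] There are $s=h(s)\in K$ with $h'(s)\ge1$ and $z\in[\ell,s)$ such that $h<s$ on $[z,s)$, and either $z=\ell$ or $h>z$ on $[z,m]$.
\item[(S$_2$)] There is $s=h^2(s)\in K$ with $(h^2)'(s)\ge1$ such that $h>h(s)$ on $[\ell,s)$ and $h<s$ on $(h(s),m]$.
\end{enumerate}

\begin{theorem}[Existence of branches]\label{thm5}
A core $K$ with bounded basin is carried by every $\tilde f\in[f]$ if and only if it is not split. In particular, it is carried by every $\tilde f\in[f]$ if $0<\rho(K)<1/2$.
\end{theorem}

No genericity is assumed. All basins are bounded if the DDE is dissipative in the sense that $uf(u,v)<0$ whenever $|u|$ is large and $|v|\le|u|$, because then all traps lie in a fixed bounded set.

\begin{example}\label{ex1}
The oscillator \eqref{SS} has a nonconstant periodic solution for some $r$ if and only if $\alpha>1/3$. In that case it has one for all large $r$.

Indeed, $h(u)=(u-u^3)/\alpha$ exchanges the points $\pm m$, where $m:=\sqrt{1+\alpha}$. Orbits outside $[-m,m]$ escape, so all traps lie in $(-m,m)$. The critical value $M:=h(c)$ at $c:=1/\sqrt3$ satisfies $M<m$ if and only if $\alpha>1/3$.

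Let $\alpha\le1/3$. A trap contains a point $u$ with $|h'(u)|\le1$, and by symmetry we may take $u\geq0$. Then $2/9\le u^2\le4/9$, so $h(u)>1$ and $h^2(u)<0$. Hence the trap contains $c$, and therefore $M\ge m$. This is impossible, so there are no waves.

Let $\alpha>1/3$. The traps $[-a,a]$, $M<a<m$, have a common core $K\subset[-M,M]$ with basin $(-m,m)$. Conditions (S$_\pm$) fail because $h(\pm m)=\mp m$. Since $h(\pm c)=\pm M$, condition (S$_2$) would force $s<0<h(s)$. But $u+h(u)$ has the sign of $u$ on $(-m,m)$ and takes the same value at $s$ and $h(s)$. So $K$ is not split. Its branch exists by Theorem \ref{thm5}. All fixed points lie in $K$, so the branch ends in a square wave.
\end{example}

\begin{example}\label{ex2}
For $1<\lambda<4$, the quadratic equation
\begin{align}\label{quad}
\dot x(t)=r\left(\lambda x(t)(1-x(t))-x(t-1)\right)
\end{align}
has exactly one branch, whose outer end is a homoclinic loop at $0$. For every real $p_*\ge2$ there is a $\lambda$ such that $r\to\infty$ and $p\to p_*$ at the inner end.

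Here $h$ is the logistic map, and its traps lie in $(0,1)$. Every trap contains the fixed point $e=1-1/\lambda$. For $\lambda>3$ it also contains the unique $2$-cycle, because $h^2(u)-u$ is positive just to the right of $e$ and negative at the right end of the trap. Thus there is at most one branch. The traps $[\varepsilon,a]$, with $\lambda/4<a<1$ and $\varepsilon$ small, have a common core $K$ with basin $(0,1)$. It is not split, since $h'(e)<1$ and $h(0)=0$. So the branch exists, and $0$ is the only short cycle available for its outer end.

For $\lambda\ge1+\sqrt5$ we have $K=[h^2(1/2),h(1/2)]$. The frame \eqref{hull} on this interval is continuous in $\lambda\in[1+\sqrt5,4]$. Its rotation number is $1/2$ at $\lambda=1+\sqrt5$, where $h$ exchanges the endpoints, and $0$ at $\lambda=4$, where $h$ fixes one. Hence $\rho(K)$ takes every value in $(0,1/2]$. For instance, $p_*=3$ when the critical point has period three.
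\end{example}

\paragraph{Conclusion and discussion}
The theorems separate the features of the periodic set that depend only on the nullcline from those that depend on the size of $f$.
\begin{enumerate}
\item The nullcline determines the possible branches and their limiting periods at the inner end. For bounded basins, the size of $f$ affects the existence of a branch exactly when the core is split.
\item Short cycles suffice to distinguish branches and to describe their outer ends. The inner ends can involve cycles of any period, and nonperiodic orbits of $h$, already in \eqref{quad}.
\end{enumerate}

\paragraph{Further investigations}
\begin{enumerate}
\item[(i)] Theorem \ref{thm5} does not treat unbounded basins, where the growth of $f$ should matter. Theorems \ref{thm1}--\ref{thm4} have no such restriction.
\item[(ii)] The nonlinearity in Theorem \ref{thm4} may carry further cores, unless the given family is maximal. We do not know which sets of split cores can be avoided simultaneously.
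\end{enumerate}

\section{Local continuation}\label{Sec3}

For a wave we put $y(t):=X(t/T)$, so that $y\in C^2$ and
\begin{align}\label{yeq}
\dot y(t)=f(y(t),y(t-r)),\qquad \ddot y(t)=\partial_1f\,\dot y(t)+\partial_2f\,\dot y(t-r).
\end{align}
We use one result on delay equations, due to Mallet-Paret and Sell \cite[Theorems 2.1 and 7.1]{MPSe96}: \emph{for a nonconstant periodic solution of \eqref{dde}, the map $t\mapsto(x(t),x(t-1))$ parametrizes a Jordan curve with nonzero velocity, and $\dot x$ has exactly two zeros per minimal period.} The closed intervals between consecutive zeros of $\dot y$ are the rising and falling \emph{laps}. The substitution $f\mapsto-f(-\,\cdot\,,-\,\cdot\,)$ exchanges the two kinds of laps, and we call it \emph{reflection}.

\begin{lemma}\label{shape}
Consider a wave with range $I=[b,a]$.
\begin{enumerate}
\item The zeros of $X'$ are simple, and both laps are longer than $r>0$. Hence $0<\rho<1/2$.
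\item $I$ is a trap. The curve $\Gamma$ consists of the graphs of a frame on $I$ with $\lv<h<\uv$ on $(b,a)$. Its circle map is conjugate to $\theta\mapsto\theta-\rho$.
\item If $t$ lies in a rising lap and $u=y(t)$, then $y\le\max\{u,h(u)\}$ on $[t-r,t]$.
\item Let $z\in(b,a)$ and $h<z$ on $[b,z]$. If $y\ge z$ on an interval of length $\tau\le r$, then $\tau\min_{[b,z]}|f(\cdot,z)|\le z-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in(0,1)$ be the phase of the minimum. At a zero $\theta$ of $X'$ we have $X''(\theta)=T\partial_2f\,X'(\theta-\rho)\neq0$. So $X'(-\rho)>0$, which gives $0<\rho<1-q$. Next, $X'(q-\rho)<0$ gives $\rho<q$. This proves part 1.

Define $\lv$ and $\uv$ by $y(t-r)=\lv(y(t))$ on rising laps and $y(t-r)=\uv(y(t))$ on falling laps. They form a frame by part 1. Numbering the laps by $k$, the map $t\mapsto(k,y(t))$ conjugates $t\mapsto t-r$ to $F$. On $(b,a)$ we have $f(u,\lv(u))>0>f(u,\uv(u))$, so $h$ is defined there and $b\le\lv<h<\uv\le a$. The values $h(a)=X(-\rho)$ and $h(b)=X(q-\rho)$ also lie in $(b,a)$. This proves part 2.

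In part 3 we have $y(t-r)\le h(u)$, and $y$ has no local maximum in $(t-r,t)$. For part 4, let $y$ fall through $z$ at time $0$. Then $y\ge z$ on $[-\tau,0]$. Part 3, applied at the next passage through $z$, shows that $y\le z$ on $[0,r]$. Hence $\dot y\le f(y,z)<0$ on $[r-\tau,r]$.
\end{proof}

The next proof averages the number of sign changes over an invariant measure. This idea is due to Slijep\v cevi\'c \cite{Sl14}, who used it for driven elastic chains.

\begin{lemma}\label{nesting}
\begin{enumerate}
\item Distinct waves of $f$ have disjoint curves.
\item Consider a wave, let $\omega:=1/T$, and let $A,B$ be the partial derivatives of $f$ along its curve. Suppose that $Y\in C^1(\T)$ and $\hat\omega,\hat\rho\in\R$ satisfy
\begin{align}\label{lin}
\omega Y'+\hat\omega X'=AY+B\,(Y-\hat\rho X')(\cdot-\rho).
\end{align}
If $\big(Y(\theta),(Y-\hat\rho X')(\theta-\rho)\big)$ is a multiple of $\big(X'(\theta),X'(\theta-\rho)\big)$ for some $\theta$, then $\hat\omega=\hat\rho=0$ and $Y\in\R X'$.
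\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. For two waves in part 1, and for the data of part 2, respectively, let
\begin{align*}
\Omega&:=\T^2,& W(\theta_1,\theta_2)&:=X_1(\theta_1)-X_2(\theta_2),& \bo&:=(1/T_1,1/T_2),& \br&:=(\rho_1,\rho_2),\\
\Omega&:=\T\times\R,& W(\theta,c)&:=Y(\theta)+cX'(\theta),& \bo&:=(\omega,\hat\omega),& \br&:=(\rho,\hat\rho).
\end{align*}
For $\xi\in\Omega$, the functions $w_j(t):=W(\xi+t\bo-j\br)$, $j\in\Z$, solve
\begin{align}\label{lattice}
\dot w_j=A_j(t)w_j+B_j(t)w_{j+1},\qquad B_j<0,
\end{align}
with continuous, uniformly bounded coefficients. We have to study the points $\xi$ with $w_0(0)=w_1(0)=0$.

Call $\xi$ \emph{regular} if all zeros of all $w_j$ are simple and none lies at $t=0$ or $t=1$. Then neighbors $w_j,w_{j+1}$ have no common zero. The function $W$ is $C^1$ and has finitely many critical points. Away from them, its zero set is a $C^1$-curve. By Sard's theorem, almost no line of direction $\bo$ is tangent to this curve. Thus almost every $\xi$ is regular.

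\textit{Step 1: For all $\xi$, $j$, and $t$, if $w_j(t)=0$, then $w_{j-1}(t)w_{j+1}(t)\le0$.}

For regular $\xi$, let $n(\xi)$ count the zeros of $w_0$ in $(0,1)$, and let $d(\xi)$ count those at which $w_{-1}w_1>0$. Let $\sigma(\xi):=1$ if $w_0(0)w_1(0)<0$, and $\sigma(\xi):=0$ otherwise. The derivative of $w_0w_1$ equals $B_0w_1^2$ at a zero of $w_0$, and $B_1w_0w_2$ at a zero of $w_1$. Adding up the sign changes of $w_0w_1$ on $[0,1]$ gives
\begin{align}\label{balance}
2d(\xi-\br)=\big[\sigma(\xi+\bo)-\sigma(\xi)\big]+\big[n(\xi-\br)-n(\xi)\big].
\end{align}
In particular, the second bracket is at least $-1$. This remains true if we replace $n$ by $\min\{n,M\}$. On the torus, both brackets then have integral zero. Letting $M\to\infty$, Fatou's lemma gives $\int d=0$.

On the cylinder, $w_j/c$ converges to $X'(\theta+t\omega-j\rho)$ in $C^1([0,1])$ as $c\to\pm\infty$, uniformly in $\theta$. The zeros of $X'$ are simple. So $n$ is bounded for large $|c|$, and the $\theta$-averages of $n$ and $\sigma$ have limits that do not depend on the sign of $c$. The integrals of the truncated brackets over $\{|c|\le L\}$ reduce to boundary terms near $c=\pm L$. These tend to zero as $L\to\infty$, uniformly for large $M$. Letting first $M\to\infty$ and then $L\to\infty$, we again get $\int d=0$.

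A zero violating the claim is simple by \eqref{lattice}. It would therefore give $d\ge1$ on an open set, which is impossible.

\textit{Step 2: There are no indices $i,k$ with $k-i\ge3$ such that $w_i(0)w_k(0)\ne0$ and $w_j(0)=0$ for $i<j<k$.}

Otherwise, successive integration of \eqref{lattice} gives $w_j(t)=(c_j+o(1))(-t)^{k-j}w_k(0)$ for $i<j\le k$, with $c_j>0$. For small $\varepsilon>0$, the vector $(w_i,\dots,w_k)$ has nonzero entries at $t=\pm\varepsilon$. It has at most one sign change at $-\varepsilon$ and at least two at $\varepsilon$. Its first and last entries do not vanish in between. These properties persist for nearby regular $\xi$. For those, however, Step 1 shows that the number of sign changes is constant.

\textit{Step 3.} Let $w_0(0)=w_1(0)=0$. By Step 2, the sequence $w_j(0)$ vanishes on a half-line. On the cylinder this forces $\hat\rho=0$, because $W$ and $W(\cdot-\br)$ have no common zeros with large $|c|$. In both settings, $j\mapsto w_j(0)$ is therefore almost periodic, so it vanishes identically. Gronwall's inequality for $\sup_j|w_j(t)|$ gives $w_j\equiv0$ for all $j$.

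In part 1, $w_0\equiv0$ yields $T_1=T_2$ and $X_1=X_2$, and then $w_1\equiv0$ yields $\rho_1=\rho_2$. In part 2 we have $Y(\theta+\omega t)+(c+\hat\omega t)X'(\theta+\omega t)\equiv0$. Hence $\hat\omega=0$ and $Y=-cX'$.
\end{proof}

The closed disc bounded by a curve $\Gamma$ contains the graph of $h$ over the range. Consequently,
\begin{align}\label{nested}
\text{distinct waves with intersecting ranges have strictly nested curves and ranges.}
\end{align}

\begin{lemma}[Continuation]\label{continuation}
Consider a wave of $f$ with range $I$ and amplitude $a_0$. Let $\tilde f$ be $C^1$-close to $f$ on a compact neighborhood of $I\times I$, and let $a$ be close to $a_0$. Then the wave continues to a wave of $\tilde f$ with amplitude $a$, which depends continuously on $(\tilde f,a)$ and is $C^1$ in $a$.
\end{lemma}

\begin{proof}
Consider the map from $C^1(\T)\times\R^2$ to $C^0(\T)\times\R^2$ given by
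\[
(X,\omega,\rho)\mapsto\big(\omega X'-\tilde f(X,X(\cdot-\rho)),\ X(0)-a,\ X'(0)\big).
\]
It is $C^1$, jointly with the parameters, because the shift $(X,\rho)\mapsto X(\cdot-\rho)$ is $C^1$ from $C^1(\T)\times\R$ to $C^0(\T)$. Its derivative at the wave is Fredholm of index zero, since $Y\mapsto\omega Y'+Y$ is invertible and the remaining terms are compact.

An element of the kernel solves \eqref{lin} with $Y(0)=Y'(0)=0$. As $X'(0)=0\ne X'(-\rho)$, Lemma \ref{nesting} applies at $\theta=0$. So $\hat\omega=\hat\rho=0$ and $Y\in\R X'$, and $X''(0)\neq0$ gives $Y=0$. The implicit function theorem now applies. By the equation, the new solutions are $C^2$-close to $X$. Hence they have minimal period one and attain their maximum at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The curve of a wave with amplitude $a$ contains $(a,h(a))$. By Lemma \ref{nesting}, the amplitude determines the wave and $G$ is injective. By Lemma \ref{continuation}, $\mathcal A$ is open and $G$ is $C^1$. The $a$-derivative of $(X^a,1/T(a),\rho(a))$ solves \eqref{lin} with $Y(0)=1$, so $Y\notin\R X'$. Lemma \ref{nesting} shows that $\partial_aG$ and $\partial_\theta G$ are independent everywhere.

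Conjugating $(\theta,a)\mapsto(\theta-\rho(a),a)$ by $G$ gives an orientation-preserving diffeomorphism of $\mathcal C$ of the form $(u,v)\mapsto(v,w(u,v))$. Thus $\partial_1w<0$. The function $g(u,v):=f(v,w(u,v))$ has the required properties.
\end{proof}

\begin{corollary}[Hopf bifurcation]\label{hopf}
Let $h(e)=e$ and $|h'(e)|<1$. For small $\varepsilon>0$ there is a wave with amplitude $e+\varepsilon$ and core $\{e\}$. As $\varepsilon\to0$, its range shrinks to $e$, $T$ has a finite limit, and $\rho\to\rho(\{e\})$.
\end{corollary}

\begin{proof}
Let $\beta:=-\partial_2f(e,e)$. As $\varepsilon\to0$,
\begin{align}\label{rescale}
\varepsilon^{-1}f(e+\varepsilon u,e+\varepsilon v)\to\beta\,(h'(e)u-v)\quad\text{in }C^1_{\mathrm{loc}}.
\end{align}
The limit has the wave $X=\cos2\pi\theta$, $\rho=\rho(\{e\})$, $T=2\pi/(\beta\sin2\pi\rho)$. Apply Lemma \ref{continuation} with amplitude one. The core is $\{e\}$ because $h$ is a contraction near $e$.
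\end{proof}

\section{Limits of waves}\label{Sec4}

\begin{lemma}\label{cores}
Let $I$ be a trap with core $K$ and basin $U$.
\begin{enumerate}
\item $h(K)=K$. Every compact interval close to $I$ is a trap with core $K$. Every neighborhood of $K$ contains a trap with core $K$.
\item Every compact subset of $U$ lies in a trap with core $K$. In $U$, we have $h(u)>u$ to the left of $K$ and $h(u)<u$ to the right of $K$.
\item Let $U$ be bounded. Then $\overline U\subset D$ and $h(\partial U)\subset\partial U$. Every trap $J$ with $K\subset J\subset\overline U$ has core $K$. Every $h$-invariant probability measure on $\overline U$ is supported in $K\cup\partial U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $h(K)=K$ follows from compactness. If $J$ is close to $I$, then $h(I\cup J)\subset\operatorname{int}(I\cap J)$, so $J$ is a trap with the same core. Any compact interval $J\subset I$ with $h(I)\subset\operatorname{int}J$ is also a trap with core $K$. Repeating this step, we find such traps arbitrarily close to any $h^n(I)$. This proves part 1.

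The union of two traps with core $K$ is another one. Together with part 1, this gives the first claim of part 2. So all orbits in $U$ approach $K$. The function $h(u)-u$ has no zero in $U\setminus K$, and we know its sign at the endpoints of $I$.

Let $U=(\ell,m)$ be bounded. Since $h(U)\subset U$ and the zero set of $f$ is closed, $\overline U\subset D$. Suppose $h(m)\in U$. For small $\varepsilon$ there is a trap $[b,a]$ with core $K$ and $h([a,m+\varepsilon])\subset(b,a)$. Then $[b,m+\varepsilon]$ is a trap with core $K$, which is absurd. The same holds at $\ell$. Hence a trap in $\overline U$ avoids $\partial U$, and part 2 gives the claim on $J$. The last claim follows from Poincar\'e recurrence.
\end{proof}

In particular, the core is constant along a branch. From now on, $f_n\to f$ means convergence in $C^1_{\mathrm{loc}}$, and the \emph{distribution} of a wave is the image of Lebesgue measure under $X$. We call $\xi$ a \emph{contact point} of a frame if $\Pi F\xi=h(\Pi\xi)$.

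\begin{lemma}\label{limit}
Let $f_n\to f$, and consider waves of $f_n$ whose ranges converge to $I=[b,a]$ with $b<a$. Then either a subsequence converges to a wave of $f$, or $T_n\to\infty$. In the second case $I\subset D$, and the following hold along a subsequence.
\begin{enumerate}
\item The frames converge uniformly to a frame on $I$ with $\lv\le h\le\uv$. Its circle map $F$ satisfies $\rho(F)=\lim\rho_n$.
\item There is an $F$-invariant probability measure $\nu$ on $\R/\Z$ whose support consists of contact points. The distributions of the waves converge to $\Pi_*\nu$, which is $h$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[b_n,a_n]$ for the ranges. By \eqref{wave},
\begin{align}\label{variation}
\int_0^1|f_n(X_n(\theta),X_n(\theta-\rho_n))|\,\mathrm d\theta=\frac{2(a_n-b_n)}{T_n}.
\end{align}
So $T_n$ is bounded away from zero. If a subsequence of $T_n$ is bounded, the Arzel\`a--Ascoli theorem gives a nonconstant limit solving \eqref{wave}. It is monotone on two complementary arcs of $\T$, so its minimal period is one.

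Let $T_n\to\infty$. On a rising lap, $f_n(u,\lv_n(u))^2=\dot y_n^2$ has the $u$-derivative $2\ddot y_n$, which is uniformly bounded by \eqref{yeq}. Since $\partial_2f_n$ is locally uniformly negative, the functions $\lv_n$ are equicontinuous. The same holds for $\uv_n$. A limit is a frame with $f(u,\lv(u))\ge0\ge f(u,\uv(u))$. This gives $I\subset D$ and part 1.

Let $\nu_n$ be the image of Lebesgue measure under the conjugacy in Lemma \ref{shape}, and let $\nu$ be a weak limit. It is $F$-invariant because $F_n\to F$ uniformly. By \eqref{variation}, $\int|f(\Pi\xi,\Pi F\xi)|\,\mathrm d\nu=0$. This gives part 2.
\end{proof}

\begin{lemma}\label{rotation}
In the second case of Lemma \ref{limit}, the following hold.
\begin{enumerate}
\item If $h$ fixes an endpoint of $I$, then $\rho(F)=0$. If $h$ exchanges the endpoints, then $\rho(F)=1/2$.
\item Let $K\subset I$ be a core that meets $\Pi(\operatorname{supp}\nu)$. If $K=\{e\}$, assume $|h'(e)|=1$. Then $\rho(F)=\rho(K)$.
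\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from \eqref{defF}, since $\lv=\uv=h$ at the endpoints.

At a contact point $(k,u)$, the shape of the frame and $\lv\le h\le\uv$ give one of two alternatives:
\begin{align}\label{contact}
\begin{array}{l|ll}
&k\text{ even}&k\text{ odd}\\\hline
F(k,u)=(k,h(u))&h\ge h(u)\text{ on }[u,a]\quad&h\le h(u)\text{ on }[b,u]\\
F(k,u)=(k-1,h(u))&h\ge h(u)\text{ on }[b,u]&h\le h(u)\text{ on }[u,a].
\end{array}
\end{align}
Take $\xi\in\operatorname{supp}\nu$ with $\Pi\xi\in K$. The support is forward invariant. So the orbit of $\xi$ consists of contact points $(k_j,u_j)$ with $u_j\in K$, where each step follows \eqref{contact}. We have $\rho(F)=-\lim k_j/(2j)$.

Suppose $K$ is not a point. We claim that $(k_j,u_j)$ is also an orbit of the circle map of \eqref{hull}, which gives $\rho(F)=\rho(K)$. Consider the first alternative with $k$ even. Then $\underline h(u)=h(u)$, and $h|_K$ attains its minimum at some point $\underline c\le u$. So that circle map sends $(k,u)$ to $(k,h(u))$. The other three cases are symmetric.

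Suppose $K=\{e\}$. If $e$ is an endpoint of $I$, then $h(I)\subset I$ forces $h'(e)=1$, and part 1 applies. Otherwise \eqref{contact} allows only the first alternative if $h'(e)=1$, and only the second if $h'(e)=-1$. So $\rho(F)$ equals $0$ or $1/2$, respectively.
\end{proof}

\begin{lemma}[Delay bounds]\label{bounds}
Let $V=(\ell,m)$ be a bounded increasing union of traps with core $K$. Let $f_n\to f$ in $[f]$, and consider waves of $f_n$ with core $K$ whose ranges $[b_n,a_n]\subset V$ converge to $I$.
\begin{enumerate}
\item If $I$ contains an endpoint of $V$ that is fixed by $h$, then $r_n$ is bounded.
\item If $I=\overline V$ and $h$ exchanges $\ell$ and $m$, then $T_n-2r_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\overline V\subset D$ and $h(V)\subset V$. Below, $n$ is large, $c>0$ is independent of $n$, and $C:=(m-\ell)/c$.

For part 1 we may assume, by reflection, that $h(\ell)=\ell\in I$. If $h(m)>\ell$, let $z:=m$. Otherwise choose $z$ with $\max_{\overline V}h<z<m$. Then $h>\ell$ on $(\ell,z]$, and $h(u)>u$ just to the right of $\ell$. So we can fix $w\in(\ell,\min K)$ such that $h>w$ on $[w,z]$. We have $b_n<w$ and $h(b_n)<w$.

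Let $y_n$ rise through $w$ at time $0$. Lemma \ref{shape}.3, applied at the preceding minimum, gives $y_n\le w$ on $[-r_n,0]$. Hence, during $[0,r_n]$, we have $\dot y_n\ge f_n(y_n,w)\ge c$ whenever $y_n\in[w,z]$. So $y_n\ge z$ on $[C,r_n]$. If $z=m$, this interval must be empty. Otherwise $f_n(\cdot,z)\le-c$ on $[\ell,z]$, and Lemma \ref{shape}.4 gives $r_n-C\le C$.

For part 2, fix a trap $[w',w]\subset V$ so large that $h>w'$ on $[\ell,w]$ and $h<w$ on $[w',m]$. We have $h(a_n)<w'$ and $h(b_n)>w$. Let $y_n$ fall through $w'$ at time $0$, next rise through $w$ at $t_1$, and reach its maximum at $t_2$. Then $y_n\le w$ on $[0,t_1]$. Since $y_n(t_2-r_n)=h(a_n)<w'$, we also have $y_n\le w'$ on $[0,t_2-r_n]$. So $\dot y_n\ge f_n(y_n,w')\ge c$ on $[r_n,t_1]$, and $t_1\le r_n+C$. Reflection gives $T_n-t_1\le r_n+C$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{Sec5}

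By \eqref{nested}, the ranges and curves of a branch grow strictly with the amplitude. So at either end, a limit frame in Lemma \ref{limit} does not depend on the subsequence. Its graphs form the corresponding boundary component of $\mathcal O$. The waves cannot converge to a wave at either end, because $\underline a,\overline a\notin\mathcal A$.

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Let $\mathcal O$ be bounded, and let $V=(\ell,m)$ be the union of the ranges. By Lemma \ref{limit}, $T(a)\to\infty$. Since the curves grow, the limit frame satisfies $\lv<h<\uv$ on $V$. Hence
\begin{align}\label{outer}
\text{every limit distribution at the outer end is $h$-invariant and supported in }\partial V.
\end{align}
So $h$ exchanges the endpoints of $V$ or fixes one of them. In the first case the limit distribution is $(\delta_\ell+\delta_m)/2$, and Lemma \ref{bounds} gives $T=2r+O(1)$. This is (iii).

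In the second case, say $h(\ell)=\ell$, Lemma \ref{bounds} shows that $r(a)$ is bounded. Take $a_n\uparrow\overline a$ with $r_n\to r_*$. We have $r_*>0$, because $|u-v|=O(r_n)$ on the curves and the curves grow. The limit curve is a Jordan curve, made of two open arcs over $V$ and the points $(\ell,\ell)$ and $(m,h(m))$. Given a point on one of the arcs, a subsequence of translates of $y_n$ converges to an entire solution $y$ of \eqref{yeq} at the delay $r_*$ whose projection lies on this curve and passes through the point. On the arcs,
\begin{align}\label{arcs}
\dot y=f(y,\lv(y))>0\qquad\text{and}\qquad\dot y=f(y,\uv(y))<0,
\end{align}
respectively. So $y$ traverses completely any arc that it meets.

The solution $y$ cannot reach a fixed endpoint $e$ at a finite time $t_0$. Otherwise $y(t_0-jr_*)=e$ for all $j\ge0$. Since $T_n\to\infty$, the function $y$ is monotone near $-\infty$. It would equal $e$ there, and hence everywhere. On the other hand, $y$ cannot converge to an endpoint that is not fixed. Therefore the arcs are two heteroclinic orbits if $h(m)=m$, and they form one homoclinic orbit otherwise.

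Finally, \eqref{arcs} determines, up to translation, the increasing solution on the lower arc that emanates from $\ell$. The relation $y(t-r_*)=\lv(y(t))$ then determines $r_*$. So $r(a)$ converges, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Ranges are traps by Lemma \ref{shape}. Statement 1 implies 2 by Lemma \ref{cores}. Statement 2 implies 3, because the periodic points of a trap lie in its core.

Assume 3, and suppose that the waves lie on different branches. Every trap contains a fixed point, so the ranges $I_1,I_2$ intersect. By \eqref{nested} we may assume that $\Gamma_1$ lies inside $\Gamma_2$. The cyclicity component of $\Gamma_1$ is connected and disjoint from $\Gamma_2$, so it lies inside $\Gamma_2$ as well. By \eqref{outer}, the union $V$ of its ranges has a short cycle in its boundary. This cycle lies in $I_2\setminus I_1$, a contradiction.

Let $N<\infty$. By the equivalence, $f$ carries finitely many cores. By \eqref{nested}, any two are nested or lie in disjoint traps. We claim that each carried core $K$ contains a short cycle that lies in no smaller carried core. Consider the maximal carried cores properly contained in $K$. If there is none, take any fixed point in $K$. If there is one, use the equivalence. If there are several, choose two adjacent ones, with disjoint traps $[b_1,a_1]$ and $[b_2,a_2]$, $a_1<b_2$. Since $h(a_1)<a_1$ and $h(b_2)>b_2$, there is a fixed point between them. This proves the claim.

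Different cores receive different short cycles, so there are at most $N$ branches. We show that the bound is attained at the end of Section \ref{Sec6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(a) and (c)]
If $K=\{e\}$ with $|h'(e)|<1$, then the waves of Corollary \ref{hopf} lie on our branch by Theorem \ref{thm2}, and (a) follows. Now exclude this case. As $a\downarrow\underline a$, the ranges decrease to a set $I\supset K$.

If $I$ is not a point, then Lemma \ref{limit} gives $T\to\infty$. Each limit distribution is an invariant measure in a trap with core $K$, so it is supported in $K$. Lemma \ref{rotation} gives $\rho(a)\to\rho(K)$.

If $I=\{e\}$, then $h'(e)=\pm1$. We rescale as in \eqref{rescale}, with $\varepsilon$ the length of the range. The rescaled ranges have length one and contain $0$. The limiting nullcline map $u\mapsto\pm u$ has no traps, so the limiting equation has no waves. By Lemma \ref{limit}, $T\to\infty$, and any limit of the rescaled ranges is invariant under $u\mapsto\pm u$. Its endpoints are thus fixed or exchanged, respectively. Lemma \ref{rotation}.1 completes the proof of (a). We record that, in all cases,
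\begin{align}\label{inner}
\text{every limit distribution at the inner end is supported in }K.
\end{align}

For (c), we show that $g|_{\mathcal O}$ has a limit at each of the boundary points in question. If the branch shrinks to a point, the limit there is zero. Otherwise the circle maps converge uniformly, and on the curve of each wave we have
\begin{align}\label{gF}
g(\Pi\xi,\Pi F\xi)=f(\Pi F\xi,\Pi F^2\xi).
\end{align}
So the limit exists at each boundary point that corresponds to a single $\xi\in\R/\Z$.

The remaining points are $(u,h(u))$, where $u$ is interior to the limit range and $\lv(u)=\uv(u)$. Let $(y_n(t_n),y_n(t_n-r_n))$ tend to such a point. Then $\dot y_n(t_n)\to0$. The functions $\ddot y_n$ are equicontinuous by \eqref{yeq}, and $\dot y_n$ has no zero within a fixed distance of $t_n$. Hence $\ddot y_n(t_n)\to0$. By \eqref{yeq}, the value $\dot y_n(t_n-r_n)$ of $g$ tends to zero.

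Finally, let $K$ not be a point, and take $\xi\in\operatorname{supp}\nu$ at the inner end. All iterates of $\xi$ are contact points. By \eqref{gF}, they give common zeros of $f$ and $g$. If $\rho(F)=\rho(K)$ is irrational, there are infinitely many of them.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{Sec6}

\begin{proof}
The condition is necessary by \eqref{nested}. For the converse, we first choose the waves and then the nonlinearity.

\textit{Step 1: One profile.} Let $I=[b,a]$ be a trap. Choose $\delta>0$ with $h(I)\subset I':=(b+\delta,a-\delta)$. We construct $X\in C^2(\T)$ with range $I$ such that $X'$ has the same sign as
\[
E(\theta):=h(X(\theta))-X(\theta-1/4).
\]
On $[-\frac5{16},-\frac3{16}]$, let $X$ be smooth with $X'>0$, running from $b+\delta$ to $a-\delta$, with $X(-\frac14)=h(a)$. On $[\frac3{16},\frac5{16}]$, let $X$ be smooth with $X'<0$, running from $a-\delta$ to $b+\delta$, with $X(\frac14)=h(b)$.

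On $[-\frac1{16},\frac1{16}]$ and $[\frac7{16},\frac9{16}]$, solve the ordinary differential equation $X'=\varepsilon E$ with $X(0)=a$ and $X(\frac12)=b$. Then $E(0)=E(\frac12)=0$ and $E'=O(\varepsilon)-X'(\cdot-\frac14)$. For small $\varepsilon>0$, the only critical points of $X$ on these arcs are a nondegenerate maximum at $0$ and a nondegenerate minimum at $\frac12$. Moreover, $X$ varies by less than $\delta$ on each arc. On the four remaining arcs we interpolate with $X'\ne0$.

On $[\frac1{16},\frac7{16}]$ we have $X(\theta-\frac14)\ge a-\delta$, so $E<0$. On $[\frac9{16},\frac{15}{16}]$ we have $X(\theta-\frac14)\le b+\delta$, so $E>0$. Thus the signs agree.

The triple $(X,T,1/4)$ is a wave of $\tilde f$ if $\tilde f=X'/T$ along the curve $(X(\theta),X(\theta-\frac14))$. Over each $u\in(b,a)$, the curve has one point on each side of the nullcline. Over $I'$, these points have $v\notin I'$. Near its two extreme points, the prescribed values equal $(\varepsilon/T)(h(u)-v)$.

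\textit{Step 2: Interpolation.} Using Lemma \ref{cores}, and starting with the largest cores, choose traps for the given cores as follows. Disjoint cores get disjoint traps, and the trap of a smaller core lies in the interval $I'$ of each larger one. The curves from Step 1 are then disjoint. Starting with the smallest cores, choose each $T$ so small that $|X'|/T$, taken over the smaller traps, exceeds all values of $|X'|/T$ on the curves inside. We also prescribe the value zero on the nullcline. On each vertical line, the prescribed values now decrease strictly with $v$.

Fix $u_0$ in one of the traps. Choose a smooth function $\phi(v)$ with $\phi'<0$ that takes the prescribed values on the line $u=u_0$. If $u_0$ is an endpoint of a trap, take $\phi(v)=(\varepsilon/T)(h(u_0)-v)$ near $h(u_0)$. Let $v_i(u)$ describe the nullcline and the curves that cross the line, and let $\phi_i(u)$ be the values prescribed on them. Take smooth cut-off functions $\chi_i$ with disjoint compact supports, equal to one near $v_i(u_0)$. For $u$ close to $u_0$, the function
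\[
\phi(v)+\sum_i\chi_i(v)\big(\phi_i(u)-\phi(v_i(u))\big)
\]
is $C^1$, has negative $v$-derivative, and takes all prescribed values. For $u$ outside the traps we use $f$. A partition of unity in $u$ preserves these properties and gives $\tilde f\in[f]$.
\end{proof}

To attain the bound in Theorem \ref{thm2}, take a smooth increasing $h:\R\to\R$ whose fixed points are $1,\dots,N$, with $h(u)>u$ for $u<1$ and $h(u)\le u$ for $u\ge1$. It has no $2$-cycles. The traps $[0,j+\frac12]$ have the nested cores $[1,j]$, $j=1,\dots,N$. Now apply Theorem \ref{thm4} to $f(u,v)=h(u)-v$.

\section{Proof of Theorem \ref{thm5}}\label{Sec7}

Let $K$ be a core with bounded basin $U=(\ell,m)$. The theorem consists of the next two lemmata. In the first, we deform the nonlinearity until the branch disappears. At that moment the two boundaries of its annulus meet.

\begin{lemma}\label{collapse}
If some element of $[f]$ does not carry $K$, then $K$ is split and $\rho(K)\in\{0,1/2\}$.
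\end{lemma}

\begin{proof}
\textit{Step 1: A limit frame that touches both $K$ and $\partial U$.} By Theorem \ref{thm4}, some element of $[f]$ carries $K$. Join it by a segment to one that does not. On this segment, carrying $K$ is an open condition by Lemmas \ref{continuation} and \ref{cores}. So we may assume that $f_n\to f$ in $[f]$, where each $f_n$ carries $K$ and $f$ does not.

Choose a continuous function $\chi$ with $\chi=1$ on $K$ and $\chi=0$ on $\partial U$. Along the branch of $f_n$, the integral $\int_0^1\chi(X)\,\mathrm d\theta$ tends to $1$ at the inner end by \eqref{inner}. It tends to $0$ at the outer end by \eqref{outer} and Lemma \ref{cores}.3. Pick a wave of $f_n$ for which it equals $1/2$.

Along a subsequence, the ranges converge to $I=[b,a]$ with $K\subset I\subset\overline U$, and $b<a$ by our choice. A limiting wave of $f$ would have core $K$. So we are in the second case of Lemma \ref{limit}, and $\Pi_*\nu$ gives mass $1/2$ to each of $K$ and $\partial U$. By Lemmas \ref{rotation} and \ref{bounds}, there are two possibilities:
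\begin{enumerate}
\item[(A)] $I$ contains a fixed endpoint of $U$, $\rho(F)=0$, and $r_n$ is bounded.
\item[(B)] $I=\overline U$, $h$ exchanges $\ell$ and $m$, $\rho(F)=1/2$, and $T_n-2r_n$ is bounded.
\end{enumerate}
By Corollary \ref{hopf}, $K$ is not a point with $|h'|<1$. So $\rho(K)=\rho(F)\in\{0,1/2\}$ by Lemma \ref{rotation}.

Every orbit of $F$ in case (A), and of $F^2+1$ in case (B), is monotone and converges to a fixed point. By Poincar\'e recurrence, there is $\xi\in\operatorname{supp}\nu$ with $s:=\Pi\xi\in K$ and $F\xi=\xi$ or $F^2\xi=\xi-1$, respectively. Thus $h(s)=s$ in case (A), and $h^2(s)=s$ in case (B).

\textit{Step 2: $|(h^2)'(s)|\ge1$.} Suppose not. Assume first that $h(s)=s$. Corollary \ref{hopf} gives a wave of $f$ around $s$ whose range is shorter than $I$. It continues to the $f_n$, and its curve lies inside $\Gamma_n$ by \eqref{nested}. So $\Gamma_n$ stays away from $(s,s)$. This is impossible, because $\xi$ is a contact point.

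Now let $s':=h(s)\ne s$, so that we are in case (B). Choose small $\delta,\delta'>0$ with $|h'|<\delta'/\delta$ on $[s-\delta,s+\delta]$ and $|h'|<\delta/\delta'$ on $[s'-\delta',s'+\delta']$. With $\phi(x):=\max\{1-x^2,0\}^2$, the $C^1$-function $\psi(u):=\delta\phi((u-s)/\delta)+\delta'\phi((u-s')/\delta')$ satisfies
\begin{align}\label{weight}
\psi(h(u))>|h'(u)|\,\psi(u)\quad\text{on }\operatorname{supp}\psi.
\end{align}
For large $n$, the extreme values of $y_n$ lie outside $\operatorname{supp}\psi$. Let $\psi(y_n)/|\dot y_n|$ attain its maximum $M_n$ at $t_n$. The contact at $s$ gives $M_n\to\infty$, so $\dot y_n(t_n)\to0$. Along a subsequence, $y_n(t_n)\to u\in\operatorname{supp}\psi$ and $y_n(t_n-r_n)\to h(u)$.

At the maximum, $|\ddot y_n/\dot y_n|=|\psi'(y_n)|/M_n\to0$. By \eqref{yeq}, $\dot y_n(t_n-r_n)/\dot y_n(t_n)\to h'(u)$. Comparing the maximum with the value at $t_n-r_n$, we obtain $\psi(h(u))\le|h'(u)|\psi(u)$. This contradicts \eqref{weight}.

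\textit{Step 3: Case (A).} After a reflection, we may assume $\xi=(0,s)$ with $s<a$. Then $\lv(s)=s$, and $\lv$ is nondecreasing on $[s,a]$. Suppose $\lv(u)=s$ for some $u\in(s,a)$. The solution $y_n$ rises from $\lv_n(u)$ to $u$ in time at most $r_n$. By Fatou's lemma,
\begin{align}\label{diverge}
\liminf r_n\ge\liminf\int_{\lv_n(u)}^u\frac{\mathrm dw}{f_n(w,\lv_n(w))}\ge\int_s^u\frac{\mathrm dw}{f(w,s)}=\infty,
\end{align}
because $0\le f(w,s)=O(w-s)$. This is a contradiction.

So $h\ge\lv>s$ on $(s,a]$, and Step 2 gives $h'(s)\ge1$. If $a=m$, then (S$_+$) holds with $z=m$. Otherwise $b=\ell$ and $h\le a$ on $[\ell,a]$. By Lemma \ref{cores}.2, (S$_+$) then holds for any $z>a$ close to $a$.

\textit{Step 4: Case (B).} The points $s$ and $s'=h(s)$ are interior to $I$. After exchanging them if necessary, $\xi=(0,s)$, $F\xi=(-1,s')$, and $F^2\xi=(-2,s)$. So $\lv$ is nonincreasing on $[\ell,s]$ with $\lv(s)=s'$, and $\uv$ is nonincreasing on $[s',m]$ with $\uv(s')=s$.

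Suppose $\lv(u)=s'$ for some $u\in(\ell,s)$. Then $F_n^2(0,u)=(-2,u_n)$ with $u_n\to s$. This means that $y_n$ rises from $u$ to $u_n$ in time $T_n-2r_n$. As in \eqref{diverge}, the lower limit of this time is at least $\int_u^s\mathrm dw/f(w,s')=\infty$, a contradiction. So $h\ge\lv>s'$ on $[\ell,s)$, and by reflection $h<s$ on $(s',m]$. In particular $h'(s),h'(s')\le0$, and Step 2 gives (S$_2$).
\end{proof}

For the converse, we compare a hypothetical wave with monotone functions that converge to the splitting point. This is a sliding argument, in the spirit of the phase plane comparison of Kaplan and Yorke \cite{KaYo75}.

\begin{lemma}\label{avoid}
If $K$ is split, then some $\tilde f\in[f]$ does not carry $K$.
\end{lemma}

\begin{proof}
By reflection, it suffices to treat (S$_+$) and (S$_2$). Let $s':=h(s)$.

\textit{Step 1: Comparison functions near $s$.} We construct $C^2$-functions $P_\pm$ on half-lines, with $\dot P_\pm>0$, such that $P_-(t)\uparrow s$ as $t\to\infty$ and $P_+(t)\downarrow s$ as $t\to-\infty$. In case (S$_+$) we require, in these limits,
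\begin{align}\label{asym1}
\dot P(t)\sim h(P(t))-P(t-1).
\end{align}
In case (S$_2$), the numbers $\mu_1:=-h'(s)$ and $\mu_2:=-h'(s')$ are positive. We set $\tau_0:=\mu_1+\mu_2$ and $Q_\pm:=h(P_\pm)-\dot P_\pm$, and we require
\begin{align}\label{asym2}
0>\dot Q(t)\sim h(Q(t))-P(t+\tau_0).
\end{align}

If $(h^2)'(s)>1$, take $P_\pm(t):=s\pm\mathrm e^{\lambda_\pm t}$. Here $\lambda_-<0<\lambda_+$ solve
\[
\lambda+\mathrm e^{-\lambda}=h'(s)\qquad\text{or}\qquad(\lambda+\mu_1)(\lambda+\mu_2)=\mathrm e^{\lambda\tau_0},\quad\lambda>-\min\{\mu_1,\mu_2\},
\]
respectively. Such roots exist by the intermediate value theorem. Linearizing $h$ gives \eqref{asym1} and \eqref{asym2}.

If $(h^2)'(s)=1$, let $H:=h$ in case (S$_+$) and $H:=h^2$ in case (S$_2$). Let $P_\pm$ solve $\dot P=\psi(|P-s|)$, where
\[
\psi(0):=0,\qquad\psi'(x):=\Big(x+\max_{|u-s|\le x}|H'(u)-1|\Big)^{1/2}.
\]
Then $H(P)-P=o(\dot P)$ and $\ddot P=o(\dot P)$. So $P(t+c)-P(t)\sim c\dot P(t)$ for fixed $c\neq0$, which gives \eqref{asym1}. In case (S$_2$), we get $\dot Q\sim-\mu_1\dot P$ and $h(Q)-P(\cdot+\tau_0)\sim(\mu_2-\tau_0)\dot P$, which gives \eqref{asym2}.

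\textit{Step 2: Extension across the basin.} We keep these functions where they are very close to $s$ or $s'$. From there, each makes a \emph{jump}: it is continued as a $C^1$-function with nonzero derivative that leaves $[\ell,m]$ within a very short time. We arrange the jumps so that the following \emph{arcs} lie strictly on the stated side of the nullcline.

In case (S$_+$), the arcs are $(P_\pm(t),P_\pm(t-1))$, over $[\ell,s)$ and $(s,z]$, and they lie below. The backward jump of $P_-$ only lowers the delayed values, and $P_-(t-1)<\ell\le h$ during the jump. If $P_+$ jumps at $t_0$, then $h\ge h(P_+(t_0))>P_+(t_0-1)$ on $[P_+(t_0),z]$ by (S$_+$). So a sufficiently short jump works.

In case (S$_2$), the arcs $(P_\pm(t),Q_\pm(t))$ lie below and the arcs $(Q_\pm(t),P_\pm(t+\tau_0))$ lie above, all taken over $[\ell,m]$. In each pair, let $Q$ jump at a time $t_0$ and $P$ at $t_0+\tau_0/2$. For the pair $(P_+,Q_+)$, the jumps lower $Q_+$ and raise $P_+$. We have $P_+(t+\tau_0)>m$ during the jump of $Q_+$, and $Q_+<\ell$ during the jump of $P_+$. For the pair $(P_-,Q_-)$, the second coordinates of the arcs involve only unmodified values. By (S$_2$), we have $\min_{[\ell,u]}h=h(u)$ for $u<s$ close to $s$, and $\max_{[u,m]}h=h(u)$ for $u>s'$ close to $s'$. So sufficiently short jumps work again.

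\textit{Step 3: The nonlinearity.} Parametrize each arc as $(u(t),v(t))$. We call it \emph{fast} if $|\tilde f(u,v)|>|\dot u|$ along it, and \emph{slow} if $|\tilde f(u,v)|<|\dot u|$. In case (S$_+$) we make the arc of $P_+$ fast and that of $P_-$ slow. In case (S$_2$) we make the two arcs of $(P_-,Q_-)$ fast and the other two slow.

Write $\zeta:=h(u)-v$. On each arc, $\zeta$ tends to zero only at the end over $s$ or $s'$, and there $\dot u/\zeta\to1$. For some $\delta>0$, we have $|u-s|\ge\delta|\zeta|$ on the lower arcs and $|u-s'|\ge\delta|\zeta|$ on the upper arcs. Let $\chi$ be smooth and odd, zero near $0$, and equal to one on $[\delta,\infty)$. Let $\eta$ be continuous and increasing, with $\eta(0)=0$. We set
\[
\tilde f(u,v):=\int_0^{h(u)-v}\kappa(u,\zeta)\,\mathrm d\zeta,
\]
where $\kappa(u,0):=1$ and, with a constant $L>0$ to be chosen,
\[
\begin{array}{l|ll}
\kappa(u,\zeta)&\zeta>0&\zeta<0\\\hline
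\text{(S$_+$)}&\exp\big(\eta(\zeta)\chi((u-s)/\zeta)\big)\quad&1+L|\zeta|\\
\text{(S$_2$)}&\exp\big(\eta(\zeta)\chi((s-u)/\zeta)\big)&\exp\big(\eta(|\zeta|)\chi((s'-u)/\zeta)\big).
\end{array}
\]
The kernel $\kappa$ is positive and continuous. For $\zeta>0$, the derivative $\partial_u\kappa$ vanishes unless $\zeta$ is comparable to $|u-s|$, and there it is $O(\eta(\zeta)/\zeta)$. So its integral in $\zeta$ tends to zero uniformly as $u\to s$. The same holds for $\zeta<0$ at $s'$. Hence $\tilde f$ is $C^1$. We glue it to $f$ with a cut-off in $u$ that equals one on $\overline U$ and has compact support in $D$. Then $\tilde f\in[f]$.

On an arc, $\tilde f/\zeta$ is the mean of $\mathrm e^{\pm\eta}$ over $[0,|\zeta|]$, with the plus sign on the arcs that should be fast. Choose $\eta$ such that $\eta(|\zeta|/2)>3|\log(\dot u/\zeta)|$ on all arcs. This gives the required inequalities for small $|\zeta|$. Multiplying $\eta$ by a large constant gives them on the remaining compact parts as well.

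Suppose now that $\tilde f$ has a wave $y$ with core $K$. Its range $[b,a]\subset U$ contains $s$ and $s'$ in its interior. Fix a rising lap $J$, and let $t_s\in J$ be the time with $y(t_s)=s$.

\textit{Step 4: Case (S$_+$).} Consider the \emph{lag} $P_-^{-1}(y(t))-t$ for $t\in J$, $t<t_s$. It has derivative $-1$ at the left endpoint and tends to $+\infty$ at $t_s$. So it has an interior minimum, at $t_*$. Translate $P_-$ so that this minimum is zero. Then $y\ge P_-$ on $(-\infty,t_*]$, with tangency at $t_*$. If $r\le1$, this gives
\[
\dot P_-(t_*)=\tilde f(P_-(t_*),y(t_*-r))\le\tilde f(P_-(t_*),P_-(t_*-1)).
\]
That is impossible on a slow arc. Hence $r>1$.

Suppose $a\le z$. The lag $P_+^{-1}(y(t))-t$, for $t\in J$ with $t>t_s$, has an interior maximum at some $t_*$. After a translation, $y\le P_+$ on $J$, with tangency at $t_*$. By Lemma \ref{shape}.3, we also have $y\le s<P_+$ on $[t_s-r,t_s]$. So $y(t_*-r)\le P_+(t_*-1)$, and $\dot P_+(t_*)\ge\tilde f(P_+(t_*),P_+(t_*-1))$. That is impossible on a fast arc. Hence $a>z$, which is already a contradiction if $z=m$.

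If $z<m$, fix $z'\in(s,z)$ with $h<z'$ on $[\ell,z']$. The rising speed of $y$ is bounded independently of $L$. So $y\ge z'$ on an interval of some length $\tau\in(0,1]$ that does not depend on $L$ or on the wave. On the other hand, $\min_{[\ell,z']}|\tilde f(\cdot,z')|\to\infty$ as $L\to\infty$. For large $L$, this contradicts Lemma \ref{shape}.4.

\textit{Step 5: Case (S$_2$).} Let $\tau:=T-2r$ and $\hat y(t):=y(t-r)$. Then
\[
\dot y(t)=\tilde f(y(t),\hat y(t)),\qquad\dot{\hat y}(t)=\tilde f(\hat y(t),y(t+\tau)).
\]
Let $\hat J$ be the falling lap of $y$ preceding $J$, shifted by $r$, so that $\hat y$ falls on $\hat J$. By Lemma \ref{shape}.1, each $t\in J$ lies in $\hat J$ or in the next lap of $\hat y$. Likewise, for $t\in\hat J$, the time $t+\tau$ lies in $J$ or in the next lap of $y$.

Consider the lags $P_+^{-1}(y(t))-t$ on $J\cap\{y>s\}$ and $Q_+^{-1}(\hat y(t))-t$ on $\hat J\cap\{\hat y<s'\}$. Both have interior maxima. Translate the pair $(P_+,Q_+)$ so that the larger maximum is zero. Then $y\le P_+$ on $J$ and afterwards, and $\hat y\ge Q_+$ on $\hat J$ and afterwards. One of these inequalities is a tangency at some $t_*$. At that time,
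\[
\dot P_+\le\tilde f(P_+,Q_+)\qquad\text{or}\qquad\dot Q_+\ge\tilde f(Q_+,P_+(t_*+\tau)),
\]
respectively. The arcs are slow. So the first inequality is impossible, and the second forces $\tau>\tau_0$.

Next, the lags with respect to $(P_-,Q_-)$, on $J\cap\{y<s\}$ and $\hat J\cap\{\hat y>s'\}$, have interior minima. Translate the pair so that the smaller minimum is zero. Then $y\ge P_-$ on $J$ and $\hat y\le Q_-$ on $\hat J$, with a tangency at some $t_*$.

Suppose that $y$ touches $P_-$. If $t_*\notin\hat J$, then $\hat y$ rises on $[t_*,t_s]$, so $\hat y(t_*)\le\hat y(t_s)<h(s)=s'<Q_-(t_*)$. Thus $\hat y(t_*)\le Q_-(t_*)$ in any case, and $\dot P_-\ge\tilde f(P_-,Q_-)$ at $t_*$. This is impossible on a fast arc.

Therefore $\hat y$ touches $Q_-$. If $t_*+\tau\notin J$, then $y(\cdot+\tau)$ falls until $\hat y$ reaches $s'$, and at that time it exceeds $h(s')=s$. Thus $y(t_*+\tau)\ge P_-(t_*+\tau)$ in any case, and $\dot Q_-\le\tilde f(Q_-,P_-(t_*+\tau))$ at $t_*$. Since the arc is fast, this forces $\tau<\tau_0$. This contradiction completes the proof.
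\end{proof}

\end{document}
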